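\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\sech}{sech}
\title{Long-Time Dynamics of Overlapping Solitons in Perturbed Nonlinear Schr\"odinger Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We combine Darboux transformations with dispersive estimates to follow any number of overlapping solitons of the cubic nonlinear Schr\"odinger equation when the nonlinearity is changed by an amount $\epsilon^2$. Besley, Miller and Akhmediev found formally that the soliton centers obey Newton's equations for times of order $\epsilon^{-1}$. We prove this for almost all amplitudes, and show that the multisoliton shape, the amplitudes and the Newtonian energy remain under control for times of order $\epsilon^{-2}$. For resonant amplitudes the formal result can fail, and we justify a larger Hamiltonian system that replaces it. For a quintic perturbation, the interaction potential of any number of solitons is a multiple of the mean square current. This gives a one-line formula for the potential of a pair, which we prove to be strictly monotone for every amplitude ratio. It follows that an attractive perturbation binds the pair for a number of slow oscillations of order $\epsilon^{-1}$, and that a repulsive one splits it. The ejection velocity is found, along with its limits for very unequal and nearly equal solitons.
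\end{abstract}

\section{Introduction}
The subject of this paper is the initial-value problem
\begin{equation}
i\partial_t\psi+\tfrac12\partial_x^2\psi+|\psi|^2\psi+\epsilon^2W(|\psi|^2)\psi=0\,,\qquad \psi(x,0)=\psi_0(x)\,,
\label{eq:nls}
\end{equation}
on the line, for small $\epsilon>0$. The function $W$ is real and $C^\infty$ on $[0,\infty)$. A phase rotation allows us to assume $W(0)=0$. The main example is the quintic perturbation
\begin{equation}
W(\rho)=\sigma\rho^2\,,\qquad\sigma=\pm1\,,
\label{eq:quintic}
\end{equation}
which is the first correction to the Kerr law in optics and also arises for elongated Bose--Einstein condensates.

For $\epsilon=0$ this nonlinear Schr\"odinger equation (NLSE) is integrable. Solitons with a common velocity then form bound states that have no binding energy \cite{ZS,SY}, so an arbitrarily weak perturbation can decide whether they stay together. Under (\ref{eq:quintic}), binding was found for $\sigma=+1$ \cite{BA} and splitting for $\sigma=-1$ \cite{Artigas}. Besley, Miller and Akhmediev \cite{BMA} explained both effects by a multiscale expansion of soliton perturbation theory \cite{KM,KN}. They concluded that for $t=O(\epsilon^{-1})$ the amplitudes are constant up to $O(\epsilon^2)$, while the centers move as Newtonian particles. Their expansion is formal. For two solitons they expressed the force as an integral containing some forty polynomial coefficients, and evaluated it numerically. They stated without proof that it vanishes only at zero separation, and they left the limiting forms of the ejection velocity open. The binding energy for the amplitude ratio $1:3$ was later estimated numerically in \cite{YKM}.

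The rigorous results known to us concern other situations. For the unperturbed NLSE, Darboux transformations have been used to prove stability of solitons \cite{MP} and multisolitons \cite{CP}, most completely by Koch and Tataru \cite{KT}. For nonintegrable NLSEs there are estimates of the distance to integrable solutions on finite time intervals \cite{Hennig}. Collisions have been described when the solitons are fast \cite{AFS}, when one is very small \cite{Perelman}, and when they have equal mass and stay far apart \cite{Moutinho}. The closest theorem is that of Holmer, Perelman and Zworski \cite{HPZ}. They obtain effective Hamiltonian dynamics for two overlapping solitons of the modified KdV equation in a slowly varying potential, up to a logarithmic multiple of the slow time scale.

Here we treat any number of solitons of distinct amplitudes, at arbitrary separations. We prove the reduction proposed in \cite{BMA} for almost all amplitudes, and our control of the solution extends to times $c\epsilon^{-2}$. The gain comes from removing the solitons exactly. What remains is a small solution of the cubic NLSE with a localized source, and dispersion makes its norm grow no faster than $\epsilon^2t^{3/4}$. We also show that some restriction on the amplitudes is necessary. At a resonance the phases become slow variables, and the amplitudes can change by order $\epsilon$. Finally, we analyze the quintic force law without recourse to numerics.

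In \S\ref{sec:exact} we write (\ref{eq:nls}) exactly in terms of soliton parameters and radiation. The main result, Proposition~\ref{prop:main}, is proved in \S\ref{sec:perturb}, where we also compute the quintic potential. Two solitons are studied in \S\ref{sec:two}, and three resonant ones in \S\ref{sec:three}. An elementary inequality is left to the Appendix.

As for notation, stars denote complex conjugates, daggers denote adjoints, and $\|\cdot\|_p$ is the $L^p(\mathbb R)$ norm. Positive constants $c,C$ may change from line to line, and $f\asymp g$ means $cg\le f\le Cg$. We put $K(x):=e^{-c|x|}$; with our convention on constants, $K*K\le CK$. Integrals without limits are over $\mathbb R$.

\section{Exact Equations For Solitons And Radiation}
\label{sec:exact}
Fix distinct positive numbers $m_1,\dots,m_N$. Our coordinates are given by the soliton addition map of \cite{CP,KT}. We need pointwise bounds on the inverse of its differential, so we include the construction. All constants in this section are independent of the soliton positions and phases.

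\subsection{Adding solitons to a small field.}
Let $\phi=(\phi_+,\phi_-)^T$ be a nonzero solution of the Zakharov--Shabat system
\begin{equation}
\partial_x\phi=\begin{bmatrix}-i\lambda&u\\-u^*&i\lambda\end{bmatrix}\phi\,,\qquad b:=\Im\lambda>0\,.
\label{eq:zs}
\end{equation}
The Darboux transformation is defined by
\begin{equation}
s(\phi):=\frac{2\phi_+\phi_-^*}{|\phi|^2}\,,\quad
\tilde u:=u+2b\,s(\phi)\,,\quad
\chi:=\frac{(\phi_-^*,-\phi_+^*)^T}{|\phi|^2}\,,\quad
{\bf D}(\nu):=(\nu-\lambda^*){\mathbb I}-2ib\frac{\phi\phi^\dagger}{|\phi|^2}\,.
\label{eq:darboux}
\end{equation}
We use the following classical properties (see \cite{CP,KT}).
\begin{itemize}
\item The vector $\chi$ solves (\ref{eq:zs}) for $(\tilde u,\lambda)$, and transforming $(\tilde u,\chi)$ returns $(u,-\phi)$. Also $|\tilde u|^2=|u|^2+\partial_x^2\log|\phi|^2$.
\item The matrix ${\bf D}(\nu)$ takes solutions for $(u,\nu)$ to solutions for $(\tilde u,\nu)$. Successive transformations at distinct values of $\lambda$ commute.
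\item If $u$ solves the cubic NLSE and $\phi$ also solves the time part of the Lax pair, then $\tilde u$ solves the cubic NLSE, and ${\bf D}(\nu)$ respects the time part too.
\end{itemize}

Let $z=(b_k,v_k,x_k,\theta_k)_{k=1}^N$ and $\lambda_k:=-v_k/2+ib_k$. For a small fixed $\delta$, let $\mathcal D$ be the set of $(w,z)$ with $\|w\|_2<\delta$ and $|\lambda_k-im_k|<\delta$ for all $k$. For $u=w$, system (\ref{eq:zs}) has a fundamental matrix of Jost solutions ${\bf N}(x,\lambda)\,{\rm diag}(e^{-i\lambda x},e^{i\lambda x})$, where
\[
N_{11}=1+\int_{-\infty}^xwN_{21}\,dx'\,,\qquad N_{21}=-\int_{-\infty}^xe^{2i\lambda(x-x')}w^*N_{11}\,dx'\,,
\]
and the second column is normalized in the same way at $+\infty$. By Young's inequality the Neumann series converges, with the diagonal entries in $L^\infty$ and the others in $L^2\cap L^\infty$. The sum is smooth in $(w,\lambda)$, with bounded derivatives, and
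\begin{equation}
|N_{11}-1|+|N_{22}-1|\le C\|w\|_2^2\,,\qquad|N_{12}|+|N_{21}|\le CK*|w|\,.
\label{eq:jost}
\end{equation}
Put $\eta_k:=-i\lambda_k(x-x_k)+i\theta_k/2$. Starting from $u_0:=w$, define
\begin{equation}
\phi_k:={\bf D}_{k-1}(\lambda_k)\cdots{\bf D}_1(\lambda_k)\,{\bf N}(x,\lambda_k)\begin{bmatrix}e^{\eta_k}\\e^{-\eta_k}\end{bmatrix},\qquad u_k:=u_{k-1}+2b_ks(\phi_k)\,,
\label{eq:dress}
\end{equation}
where ${\bf D}_j$ is built from $(\lambda_j,\phi_j)$. We write
\[
\Phi(w,z):=u_N\,,\qquad Q_z:=\Phi(0,z)\,.
\]
The $\lambda_k$ are exact eigenvalues of $\Phi(w,z)$. The field $Q_z$ is the $N$-soliton with amplitudes $2b_k$, velocities $v_k$, centers $x_k$ and phases $\theta_k$.

The matrices in (\ref{eq:dress}) and their inverses are bounded, because ${\bf D}_j(\lambda_k)$ is normal with eigenvalues $\lambda_k-\lambda_j$ and $\lambda_k-\lambda_j^*$. Hence
\begin{equation}
|\phi_k|\asymp\cosh b_k(x-x_k)\,.
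\label{eq:size}
\end{equation}
Write $[\phi]$ for the point $\phi_+/\phi_-$ of the Riemann sphere. Each $s(\phi_k)$ is a smooth function of the $\lambda_j$ and of the points $[{\bf N}(e^{\eta_j},e^{-\eta_j})^T]$, and it vanishes when all these points are poles of the sphere. The point $e^{2\eta_j}$ lies within $CK(x-x_j)$ of a pole, and its $z$-derivatives obey the same bound. By (\ref{eq:jost}), the matrix $\bf N$ moves it by at most $C(K*|w|+\|w\|_2^2K(x-x_j))$. With $E:=\sum_jK(x-x_j)$ we therefore have
\begin{equation}
\begin{gathered}
|s(\phi_k)|\le C(E+K*|w|)\,,\qquad|\partial_z^\alpha Q_z|\le C_\alpha E\,,\\
|\Phi(w,z)-Q_z|\le|w|+C(K*|w|+\|w\|_2^2E)\,.
\end{gathered}
\label{eq:point}
\end{equation}
The same description shows that $u_k:\mathcal D\to L^2$ is $C^1$, and that $[\phi_k]$ has a derivative in $(w,z)$ that is bounded uniformly in $x$.

\subsection{Inverting the differential.}
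In this subsection a prime denotes a first variation.

\begin{lemma}\label{lem:inverse}
At each point of $\mathcal D$ the differential $d\Phi:L^2\times\mathbb R^{4N}\to L^2$ is bijective. If $d\Phi(w',z')=f$, then
\begin{gather}
|z'|\le C\|f\|_2\,,\qquad|w'|\le|f|+CK*|f|+C\|f\|_2(E+K*|w|)\,,\label{eq:inverse}\\
b_k'=\frac12\Im\int f^*\partial_{\theta_k}\Phi\,dx\,,\qquad(b_kv_k)'=-\frac12\Im\int f^*\partial_{x_k}\Phi\,dx\,.\label{eq:canonical}
\end{gather}
\end{lemma}

\begin{proof}
Consider the $k$th step, $u=u_{k-1}\mapsto\tilde u=u_k$, and drop the index. Let $\phi^\sharp:=\partial\phi/\partial\eta$. This is a second solution of (\ref{eq:zs}), and the constant $\Delta:=\det(\phi,\phi^\sharp)$ satisfies $|\Delta|\asymp1$. Since $\det(\phi,\chi)=-1$ and $\chi\perp\phi$,
\begin{equation}
\phi^\sharp=\alpha\phi-\Delta\chi\,,\qquad\alpha:=\phi^\dagger\phi^\sharp/|\phi|^2\,.
\label{eq:sharp}
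\end{equation}
System (\ref{eq:zs}) gives $\partial_x\alpha=4b\Delta\chi_+\chi_-$, and $\alpha\to\pm1$ as $x\to\pm\infty$. Thus $\int\chi_+\chi_-\,dx=1/(2b\Delta)$.

Varying the equation for $\chi$ gives
\begin{equation}
\partial_x\det(\chi,\chi')=2i\lambda'\chi_+\chi_--\tilde u'^*\chi_+^2-\tilde u'\chi_-^2\,.
\label{eq:wronskian}
\end{equation}
The speed of $[\chi]$ on the sphere is $\kappa:=2|\det(\chi,\chi')|/|\chi|^2$. It equals the speed of the antipodal point $[\phi]$, and so it is bounded. Hence $\det(\chi,\chi')$ vanishes at $\pm\infty$, and
\begin{equation}
\lambda'=-ib\Delta\int(\tilde u'^*\chi_+^2+\tilde u'\chi_-^2)\,dx\,,\qquad|\lambda'|\le C\|\tilde u'\|_2\,.
\label{eq:lambda}
\end{equation}
Integrate (\ref{eq:wronskian}) from $+\infty$ when $x>x_k$, and from $-\infty$ otherwise. Using (\ref{eq:size}), $|\chi|=1/|\phi|$ and $2|\chi_+\chi_-|=|s||\chi|^2$, we obtain
\begin{equation}
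|s'|\le\kappa\le CK*(|\tilde u'|+|\lambda'||s|)\,.
\label{eq:speed}
\end{equation}
Since $u'=\tilde u'-2b's-2bs'$, it follows from (\ref{eq:point}) that
\begin{equation}
|u'|\le|\tilde u'|+CK*|\tilde u'|+C\|\tilde u'\|_2(E+K*|w|)\,.
\label{eq:step}
\end{equation}
Descending from $k=N$ to $k=1$ proves the bound on $w'$. It also bounds every $\lambda_k'$, and the speed of every $[\phi_k]$, by $C\|f\|_2$. The variations of the matrices in (\ref{eq:dress}) then have the same bound, and so does the speed of the point $e^{2\eta_k}$. At $x=x_k$ this speed is $|2i\lambda_kx_k'+i\theta_k'|$, which controls $x_k'$ and $\theta_k'$. This proves (\ref{eq:inverse}) and injectivity.

We prove that $du_k$ is onto by induction on $k$. Given $\tilde u'\in L^2$, define $\lambda'$ by (\ref{eq:lambda}). Solve the varied equation for $\chi'$, adding a homogeneous solution so that $\det(\chi,\chi')\to0$ at $-\infty$. By the choice of $\lambda'$ the same holds at $+\infty$. The linearization of the inverse transformation now yields a solution $(u',\phi')$ of the varied system (\ref{eq:zs}), and $u'\in L^2$ by (\ref{eq:step}). By induction, $u'$ comes from a variation of $w$ and of the first $k-1$ solitons. Together with $\lambda'$, that variation changes $\phi_k$ by $\phi'$ plus a homogeneous solution, which is a combination of $\phi$ and $\phi^\sharp$. A multiple of $\phi$ does not affect $s$. A multiple of $\phi^\sharp$ can be cancelled, because $i\lambda_kx_k'+i\theta_k'/2$ ranges over $\mathbb C$. Thus $\tilde u'$ is attained.

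For (\ref{eq:canonical}), reorder the steps so that the $k$th is last, and hence $\tilde u'=f$. By (\ref{eq:sharp}), shifting $\eta$ in the direction $\beta\in\mathbb C$ changes $\Phi$ at the rate
\begin{equation}
\partial_\beta\Phi=-4b\left[\beta\Delta\chi_+^2-(\beta\Delta\chi_-^2)^*\right].
\label{eq:squared}
\end{equation}
Comparison with (\ref{eq:lambda}) gives $\Im\int f^*\partial_\beta\Phi\,dx=-4\Re(\beta\lambda')$. Now take $\beta=i/2$ and $\beta=i\lambda$.
\end{proof}

Thus $\Phi$ is a local diffeomorphism whose inverse differential is uniformly bounded. A $C^1$ path in $L^2$ starting at $\Phi(w,z)$ therefore has a unique lift starting at $(w,z)$, and the lift continues as long as it stays away from the boundary of $\mathcal D$.

\subsection{Motion in the new coordinates.}
Fix $R>0$. Let $z^0$ have $b_k=m_k$ and $v_k=0$, with arbitrary centers and phases. We consider initial data such that
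\begin{equation}
\psi_0\in H^2\,,\qquad d_0:=\|\psi_0-Q_{z^0}\|_{H^1}\le R\epsilon\,.
\label{eq:data}
\end{equation}
This allows velocities and radiation of order $\epsilon$. The data of \cite{BMA} have $d_0=0$. Lifting the segment from $Q_{z^0}$ to $\psi_0$ gives $\psi_0=\Phi(w(0),z(0))$ with $\|w(0)\|_2+|z(0)-z^0|\le Cd_0$.

Let $G(\rho):=\int_0^\rho W$. The local solution of (\ref{eq:nls}) conserves $\|\psi\|_2$ and the energy $\int(\frac12|\psi_x|^2-\frac12|\psi|^4-\epsilon^2G(|\psi|^2))\,dx$ \cite{Cazenave}. Recall that $\|\psi\|_4^4\le\|\psi\|_2^3\|\psi_x\|_2$. As long as $\|\psi_x\|_2\le M$, we therefore have $\|\psi_x\|_2^2\le C+C\|\psi_x\|_2+C_M\epsilon^2$. Taking $M$ large and then $\epsilon$ small shows that the solution is global and uniformly bounded in $H^1$. It is continuous in $H^2$ and $C^1$ in $L^2$. In particular, $f:=i\epsilon^2W(|\psi|^2)\psi$ satisfies $\|f\|_1+\|f\|_2\le C\epsilon^2$.

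Suppose that $w$ solves the cubic NLSE, that the $\lambda_k$ are constant, and that $\dot\eta_k=-i\lambda_k^2$, which means $\dot x_k=v_k$ and $\dot\theta_k=2b_k^2+v_k^2/2$. Then $\Phi(w,z)$ solves the cubic NLSE. For Schwartz $w$ this is the third property of (\ref{eq:darboux}), and it extends to $L^2$ by continuity of $\Phi$ and of the cubic flow \cite{Cazenave}. This identifies the cubic vector field in our coordinates. Lemma~\ref{lem:inverse} gives the contribution of $f$. With
\[
\mathcal U(w,z):=-\frac14\int G(|\Phi(w,z)|^2)\,dx\,,
\]
the lift of the solution of (\ref{eq:nls}) thus satisfies
\begin{gather}
\dot b_k=\epsilon^2\partial_{\theta_k}\mathcal U\,,\qquad\frac{d}{dt}(b_kv_k)=-\epsilon^2\partial_{x_k}\mathcal U\,,\label{eq:actions}\\
\dot x_k=v_k+O(\epsilon^2)\,,\qquad\dot\theta_k=2b_k^2+\tfrac12v_k^2+O(\epsilon^2)\,,\label{eq:angles}\\
i\partial_tw+\tfrac12\partial_x^2w+|w|^2w=\epsilon^2(g_1+g_2)\,,\qquad\|g_1\|_1\le C\,,\quad\|g_2\|_2\le C\|w\|_2\,.\label{eq:radiation}
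\end{gather}
Here $g_2$ accounts for the term $K*|w|$ in (\ref{eq:inverse}), and $g_1$ for the others.

Finally, put $d(w):=\|w\|_\infty+\|w\|_2^2$. By (\ref{eq:jost}) and (\ref{eq:point}), replacing $w$ by $0$ changes $\Phi$ by $O(d(w))$ uniformly in $x$. It changes $\Delta$ and the vector $\chi$ by relative amounts $O(d(w))$. Since $|\chi|^2\le CE$, formula (\ref{eq:squared}) gives, for $\partial=\partial_{x_k}$ or $\partial_{\theta_k}$,
\begin{equation}
|\partial\mathcal U(w,z)|\le C\,,\qquad|\partial\mathcal U(w,z)-\partial\mathcal U(0,z)|\le C\,d(w)\,.
\label{eq:force}
\end{equation}
So the radiation affects the force linearly only through its height, which dispersion keeps small.

\section{Long-Time Perturbation Theory}
\label{sec:perturb}
Let $\mathcal U_0(\vec x,\vec\theta)$ be the value of $\mathcal U(0,z)$ at $b_k=m_k$, $v_k=0$. By (\ref{eq:point}) it is bounded together with all its derivatives. It is invariant under a common shift of the phases, so its Fourier series $\sum U_n(\vec x)e^{in\cdot\vec\theta}$ involves only $n\in\mathbb Z^N$ with $\sum n_k=0$. From now on $n$ is restricted in this way. With $\omega_k:=2m_k^2$, define the averaged potential
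\begin{equation}
U(\vec x,\vec\theta):=\lim_{t\to\infty}\frac1t\int_0^t\mathcal U_0(\vec x,\vec\theta+\omega t')\,dt'=\sum_{n\cdot\omega=0}U_n(\vec x)e^{in\cdot\vec\theta}\,.
\label{eq:U}
\end{equation}
We call the amplitudes {\em nonresonant} if $n\cdot\omega=0$ only for $n=0$. In that case $U$ does not depend on the phases. We call them {\em admissible} if, for some $\gamma,\nu>0$,
\[
|n\cdot\omega|\ge\gamma|n|^{-\nu}\quad\text{whenever }n\cdot\omega\ne0\,.
\]
All pairs, and almost all $N$-tuples, are admissible and nonresonant. Amplitudes with rational squares are always admissible.

The slow time is $T:=\epsilon t$, and the slow variables are $Y=(x_k,P_k,\vartheta_k,\mu_k)_{k=1}^N$, where
\[
b_kv_k=\epsilon P_k\,,\qquad\theta_k=\omega_kt+\vartheta_k\,,\qquad b_k=m_k+\epsilon\mu_k\,.
\]
The limiting system, which we abbreviate as $dY/dT=\mathcal F(Y)$, is
\begin{equation}
\frac{dx_k}{dT}=\frac{P_k}{m_k}\,,\qquad\frac{dP_k}{dT}=-\partial_{x_k}U\,,\qquad\frac{d\vartheta_k}{dT}=4m_k\mu_k\,,\qquad\frac{d\mu_k}{dT}=\partial_{\vartheta_k}U\,,
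\label{eq:limit}
\end{equation}
with $U=U(\vec x,\vec\vartheta)$. For nonresonant amplitudes the first two equations are Newton's equations, with energy $\mathcal E:=\sum P_k^2/(2m_k)+U$.

\begin{proposition}\label{prop:main}
There are constants $c_0,C,\epsilon_0>0$, depending only on the $m_k$, $W$ and $R$, such that the following statements hold for $\epsilon<\epsilon_0$ and all data (\ref{eq:data}).
\begin{enumerate}
\item[(i)] For $0\le t\le c_0\epsilon^{-2}$ we have $\psi(t)=\Phi(w(t),z(t))$, and
\[
\|\psi(t)-Q_{z(t)}\|_2\le C(d_0+\epsilon^2t^{3/4})\le C\epsilon^{1/2}\,.
\]
\item[(ii)] Let the amplitudes be admissible and nonresonant. On the same interval, $0\le T\le c_0/\epsilon$, the $P_k$ and $\mu_k$ are bounded by $C$, and
\begin{gather}
\Big|Y(T)-Y(0)-\int_0^T\mathcal F(Y)\,dT'\Big|\le C\epsilon(1+T)\,,\label{eq:defect}\\
|\mathcal E(T)-\mathcal E(0)|+|\mu_k(T)-\mu_k(0)|\le C\epsilon(1+T)\,.\label{eq:integrals}
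\end{gather}
If $\bar Y$ solves (\ref{eq:limit}) with $\bar Y(0)=Y(0)$, then
\begin{equation}
|Y(T)-\bar Y(T)|\le C\epsilon e^{CT}\,.
\label{eq:track}
\end{equation}
\item[(iii)] For admissible resonant amplitudes, (\ref{eq:defect}) and (\ref{eq:track}) hold on each fixed interval $0\le T\le T_0$, with $C$ and $\epsilon_0$ depending also on $T_0$.
\end{enumerate}
\end{proposition}

For $d_0=0$ and bounded $T$, part (ii) gives
\[
\lambda_k(t)=-\frac\epsilon2\frac{d\bar x_k}{dT}(\epsilon t)+im_k+O(\epsilon^2)\,,
\]
which is the eigenvalue formula of \cite{BMA}. Their force is the average of the same exact rate (\ref{eq:actions}), so it is the gradient $-\partial_{x_k}U$. For the centers and phases we obtain an error $O(\epsilon)$, where \cite{BMA} asserts $O(\epsilon^2)$. Nothing better should be expected for the phases, since the perturbation shifts the frequency of even one soliton by order $\epsilon^2$.

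We prove the proposition in the next two subsections.

\subsection{Growth of the radiation.}
Let $S(t):=\|w\|_{L^\infty([0,t];L^2)}+\|w\|_{L^4([0,t];L^\infty)}$. This is finite and continuous while the lift exists, since $|w-\psi|\le2\sum b_k$. The one-dimensional Strichartz estimate \cite[Theorem 2.3.3]{Cazenave} states that a solution of $iw_t+\frac12w_{xx}=F_1+F_2$ satisfies
\[
S(t)\le C\left(\|w(0)\|_2+\|F_1\|_{L^{4/3}([0,t];L^1)}+\|F_2\|_{L^1([0,t];L^2)}\right),
\]
with $C$ independent of $t$. Apply it to (\ref{eq:radiation}) with $F_1=\epsilon^2g_1$. Since $\int_0^t\|w\|_\infty^2\|w\|_2\,dt'\le t^{1/2}S^3$,
\[
S\le C_1(d_0+\epsilon^2t^{3/4})+C_1(\epsilon^2t+t^{1/2}S^2)\,S\,.
\]
As long as $C_1(\epsilon^2t+t^{1/2}S^2)\le1/2$, it follows that
\begin{equation}
S(t)\le2C_1(d_0+\epsilon^2t^{3/4})\,.
\label{eq:S}
\end{equation}
For $t\le c_0\epsilon^{-2}$ with $c_0\le1$, this in turn gives $C_1(\epsilon^2t+t^{1/2}S^2)\le C(c_0+\epsilon)$, which is below $1/4$ when $c_0$ and $\epsilon$ are small. By continuity, (\ref{eq:S}) persists. Moreover $\|w\|_2\le C\epsilon^{1/2}$, and $|\lambda_k-im_k|\le C(\epsilon+c_0)$ by (\ref{eq:actions}) and (\ref{eq:force}). So the lift stays away from the boundary of $\mathcal D$ and exists on the whole interval. Part (i) now follows from (\ref{eq:point}).

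H\"older's inequality, (\ref{eq:S}) and $\epsilon t^{1/2}\le1$ also give
\begin{equation}
\int_0^td(w)\,dt'\le t^{3/4}S+tS^2\le C(\epsilon t^{3/4}+\epsilon^2t^{3/2}+\epsilon^2t+\epsilon^4t^{5/2})\le C(1+T)\,.
\label{eq:feedback}
\end{equation}

\subsection{Removing the fast phases.}
We use the classical averaging substitution \cite{AKN}. Suppose for now that all $|P_k|$ and $|\mu_k|$ are at most $R_1$, and let constants depend on $R_1$. By (\ref{eq:angles}), the first and third equations of (\ref{eq:limit}) hold with errors $O(\epsilon)$. By (\ref{eq:point}), (\ref{eq:actions}) and (\ref{eq:force}),
\[
\frac{dP_k}{dT}=-\partial_{x_k}\mathcal U_0(\vec x,\vec\theta)+O(\epsilon+d(w))\,,\qquad\frac{d\mu_k}{dT}=\partial_{\theta_k}\mathcal U_0(\vec x,\vec\theta)+O(\epsilon+d(w))\,.
\]
The $U_n$ and their derivatives decay faster than any power of $|n|$, uniformly in $\vec x$. For admissible amplitudes the function
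\[
\Gamma(\vec x,\vec\theta):=\sum_{n\cdot\omega\ne0}\frac{U_n(\vec x)}{i\,n\cdot\omega}e^{in\cdot\vec\theta}
\]
is therefore bounded with all its derivatives. It solves $\omega\cdot\nabla_\theta\Gamma=\mathcal U_0-U$. Let $\tilde Y$ be obtained from $Y$ by replacing $P_k$ with $P_k+\epsilon\partial_{x_k}\Gamma$ and $\mu_k$ with $\mu_k-\epsilon\partial_{\theta_k}\Gamma$. Because $\dot x_k=O(\epsilon)$ and $\dot\theta_k=\omega_k+O(\epsilon)$, the oscillatory terms cancel. Also $U(\vec x,\vec\theta)=U(\vec x,\vec\vartheta)$. Hence $\tilde Y=Y+O(\epsilon)$ and
\begin{equation}
\frac{d\tilde Y}{dT}=\mathcal F(\tilde Y)+e(T)\,,\qquad\int_0^T|e|\,dT'\le C\epsilon T+C\epsilon\int_0^td(w)\,dt'\le C\epsilon(1+T)\,,
\label{eq:pseudo}
\end{equation}
where we used (\ref{eq:feedback}). Integration gives (\ref{eq:defect}). Since $\mathcal F$ is globally Lipschitz, Gronwall's inequality gives (\ref{eq:track}). Furthermore, any first integral of (\ref{eq:limit}) whose gradient is bounded for bounded $P_k,\mu_k$ changes by at most $C\epsilon(1+T)$. In the nonresonant case this gives (\ref{eq:integrals}).

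It remains to justify the bound $R_1$. On a fixed interval $T\le T_0$ it is immediate from (\ref{eq:actions}) and (\ref{eq:force}), which proves (iii). In case (ii), recall that $U$ is bounded. We can therefore choose $R_1$ so that all $|P_k|$ and $|\mu_k|$ are at most $R_1/2$ whenever $\mathcal E$ and the $\mu_k$ have changed by at most $1$. Then we decrease $c_0$ and $\epsilon_0$ until the right side of (\ref{eq:integrals}) is below $1$ for $T\le c_0/\epsilon$. The value $R_1$ is never reached, and the proof is complete. \qed

\subsection{The potential for a quintic perturbation.}
Let $Q(x,t)$ be the unperturbed $N$-soliton solution with $b_k=m_k$, $v_k=0$, centers $\vec x$ and initial phases $\vec\theta$. Its density is $\rho:=|Q|^2$ and its current is $j:=\Im(Q^*Q_x)$. Write $\langle g\rangle$ for the time average of $\int g\,dx$. For (\ref{eq:quintic}), definition (\ref{eq:U}) reads $U=-\sigma\langle\rho^3\rangle/12$.

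\begin{proposition}\label{prop:current}
For the quintic perturbation and every $N$,
\begin{equation}
U=U_\infty-\frac\sigma3\langle j^2\rangle\,,\qquad U_\infty:=-\frac{4\sigma}{45}\sum_{k=1}^N(2m_k)^5\,.
\label{eq:current}
\end{equation}
\end{proposition}

\begin{proof}
The cubic NLSE has the local conservation laws
\[
\rho_t+j_x=0\,,\qquad j_t+\Pi_x=0\,,\qquad h_t+\Xi_x=0\,,
\]
where $\Pi=|Q_x|^2-\frac14\rho_{xx}-\frac12\rho^2$, $h=\Im(Q_x^*Q_{xx})-3\rho j$, and
\[
\Xi=|Q_{xx}|^2-\tfrac14(|Q_x|^2)_{xx}-3\rho|Q_x|^2-\tfrac32j^2+\tfrac34\rho\rho_{xx}-\tfrac38\rho_x^2+\rho^3\,.
\]
They imply two virial identities, the first of which is of the interaction type used in \cite{PV}:
\[
\frac{d}{dt}\iint_{x<x'}\rho(x)j(x')\,dx\,dx'=\int(\rho\Pi-j^2)\,dx\,,\qquad\frac{d}{dt}\int xh\,dx=\int\Xi\,dx\,.
\]
The differentiated quantities are bounded in time, since the solitons do not move. So both right sides have mean zero. Using $\rho|Q_x|^2=j^2+\rho_x^2/4$, we find
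\[
\langle\rho_x^2\rangle=\langle\rho^3\rangle\,,\qquad\langle|Q_{xx}|^2\rangle=\tfrac92\langle j^2\rangle+\tfrac{15}8\langle\rho_x^2\rangle-\langle\rho^3\rangle\,.
\]
The trace formula for the fifth conserved quantity \cite{ZS,KT} is
\[
\int\left(|Q_{xx}|^2-\rho_x^2-6\rho|Q_x|^2+2\rho^3\right)dx=\frac25\sum_k(2m_k)^5\,.
\]
Averaging it and substituting gives $\frac38\langle\rho^3\rangle-\frac32\langle j^2\rangle=\frac25\sum(2m_k)^5$, which is (\ref{eq:current}).
\end{proof}

The constant $U_\infty$ is the sum of the potentials of the isolated solitons. Thus overlap can only lower the potential when $\sigma=+1$, and only raise it when $\sigma=-1$, whatever the number and arrangement of the solitons.

\section{A Pair of Particles}
\label{sec:two}
Let $N=2$ and $m_1<m_2$, and take the perturbation (\ref{eq:quintic}). We write
\[
y:=x_2-x_1\,,\qquad\zeta_k:=2m_k(x-x_k)\,,\qquad r:=\frac{m_2-m_1}{m_2+m_1}\,,\qquad\tilde m:=\frac{2m_1m_2}{m_1+m_2}\,.
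\]
Set $V(y):=\langle j^2\rangle/3$ and $v:=P_2/m_2-P_1/m_1$. By Proposition~\ref{prop:current}, system (\ref{eq:limit}) gives
\begin{equation}
\frac{dy}{dT}=v\,,\qquad\tilde m\frac{dv}{dT}=2\sigma V'(y)\,,
\label{eq:pair}
\end{equation}
with first integral $\mathcal E_{\rm rel}:=\tilde mv^2/4-\sigma V(y)$. The force function of \cite{BMA} is thus $F=2\sigma V'$.

\subsection{Evaluating the potential.}
Put $\theta:=\theta_2-\theta_1$, which advances at the rate $\Omega:=2(m_2^2-m_1^2)$. From (\ref{eq:dress}) with $w=0$,
\[
|\phi_1|^2|\phi_2|^2=4(m_1+m_2)^2\cosh\zeta_1\cosh\zeta_2-8m_1m_2\left[\cosh(\zeta_1+\zeta_2)+\cos\theta\right].
\]
This equals $8m_1m_2(a-\cos\theta)$, where
\begin{equation}
a:=\frac{r^2\cosh(\zeta_2+\zeta_1)+\cosh(\zeta_2-\zeta_1)}{1-r^2}\ge\frac{1+r^2}{1-r^2}\,.
\label{eq:a}
\end{equation}
The first property of (\ref{eq:darboux}) and the law $\rho_t+j_x=0$ now give
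\begin{equation}
\rho=\partial_x^2\log(a-\cos\theta)\,,\qquad j=-\Omega\,\partial_x\frac{\sin\theta}{a-\cos\theta}\,.
\label{eq:j}
\end{equation}
The mean of $\sin^2\theta/(a-\cos\theta)$ over $\theta$ is $a-(a^2-1)^{1/2}$. Three differentiations in $a$ show that the mean of $\sin^2\theta/(a-\cos\theta)^4$ is $\frac12a(a^2-1)^{-5/2}$. Hence
\begin{equation}
V=\frac{\Omega^2}6\int\frac{a\,a_x^2}{(a^2-1)^{5/2}}\,dx=\frac{\Omega^2}{18}\int\frac{a_{xx}}{(a^2-1)^{3/2}}\,dx\,.
\label{eq:Vfirst}
\end{equation}
Computing $a_{xx}$ from (\ref{eq:a}), we arrive at
\begin{equation}
V(y)=\frac{4(m_2^2-m_1^2)^4}{9m_1m_2}\int\frac{\cosh\zeta_1\cosh\zeta_2}{(a^2-1)^{3/2}}\,dx\,.
\label{eq:V}
\end{equation}
This formula takes the place of the tables in the Appendix of \cite{BMA}.

\subsection{The sign of the force.}
\begin{proposition}\label{prop:sign}
For all $0<m_1<m_2$, the function $V$ is smooth, even and positive, and it decays exponentially. Moreover $V'(y)<0$ for $y>0$, and $V''(0)<0$.
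\end{proposition}

\begin{proof}
The first statements follow from (\ref{eq:V}), because $a-1\asymp\cosh\zeta_1\cosh\zeta_2$. For the others we compare the level sets of $a$ at different separations. Put $X:=(\zeta_1-\zeta_2)/r$ and $q:=4m_1m_2y/(m_2-m_1)$. Then $a$ is a constant multiple of
\[
A(X,q):=\cosh(X-q)+r^{-2}\cosh rX\,.
\]
The function $A$ has a positive definite Hessian, and $A(-X,-q)=A(X,q)$. Write the two solutions of $A(X,q)=H$ as $X_\pm=X_0\pm\ell$. The level curve is centrally symmetric and has nonzero curvature. So, at fixed $H$, the half-width $\ell(q)$ is even and $\ell''<0$ wherever $\ell>0$.

Using $H$ as the variable of integration in the first form of (\ref{eq:Vfirst}) gives
\begin{equation}
V=\int\varrho(H)\,\Sigma(H,q)\,dH\,,\qquad\Sigma:=\tfrac12\left[A_X(X_+,q)-A_X(X_-,q)\right],
\label{eq:layers}
\end{equation}
where the integral is over $H>1+r^{-2}$. The weight $\varrho$ is positive and independent of $q$, and we set $\Sigma=0$ when the level is not attained.

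The condition $A(X_+,q)=A(X_-,q)$ reads $\sinh(q-X_0)\sinh\ell=r^{-2}\sinh rX_0\sinh r\ell$. Let $\tau\ge0$ be the square of this common value. The addition formulae then give
\begin{equation}
\begin{gathered}
\Sigma=p_1+p_2\,,\qquad H=p_1\coth\ell+r^{-1}p_2\coth r\ell\,,\\
p_1:=(\sinh^2\ell+\tau)^{1/2}\,,\qquad p_2:=(r^{-2}\sinh^2r\ell+r^2\tau)^{1/2}\,.
\end{gathered}
\label{eq:param}
\end{equation}
Since $H_\tau>0$, fixing $H$ makes $\tau$ and $\Sigma$ smooth functions of $\ell$, with
\[
\frac{d\Sigma}{d\ell}=\frac{\Sigma_\ell H_\tau-\Sigma_\tau H_\ell}{H_\tau}\,.
\]
The Appendix shows that the numerator is positive. Consequently $\Sigma(H,\cdot)$ is nonincreasing on $q\ge0$. Wherever $\ell>0$, it has $\partial_q\Sigma<0$ for $q>0$ and $\partial_q^2\Sigma<0$ at $q=0$. Fatou's lemma, applied in (\ref{eq:layers}) to the difference quotients of $-V$ and to $(V(0)-V(y))/y^2$, gives the two strict inequalities.
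\end{proof}

For the rest of this section let $\psi_0=Q_{z^0}$, with initial separation $y_0$. Constants may depend on $y_0$. The symbols $y$ and $v$ refer to the parameters of the true solution of (\ref{eq:nls}). By the remark on first integrals after (\ref{eq:pseudo}),
\begin{equation}
|\mathcal E_{\rm rel}(T)+\sigma V(y_0)|\le C\epsilon(1+T)\,,\qquad0\le T\le c_0/\epsilon\,.
\label{eq:rel}
\end{equation}

\subsection{Attraction. Persistence of the bound state.}
\begin{proposition}\label{prop:bound}
Let $\sigma=+1$, and let $\bar y$ solve (\ref{eq:pair}) starting from rest at $y_0$. For small $\epsilon$ and $0\le t\le c\epsilon^{-2}$,
\[
|y|\le|y_0|+1\,,\qquad|y-\bar y(\epsilon t)|\le C\epsilon(1+\epsilon t)^2\,.
\]
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:sign}, $V(|y_0|+1)<V(y_0)$. For small $c$ and $\epsilon$, estimate (\ref{eq:rel}) thus keeps $(y,v)$ in the compact set $\mathcal E_{\rm rel}\le-V(|y_0|+1)$, and the same holds for the corrected variables $\tilde Y$. This proves the first bound.

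That set is filled by periodic orbits of (\ref{eq:pair}) around a nondegenerate minimum. The period is a smooth function on it, so the differential of the time-$T$ flow is $O(1+T)$. The nonlinear variation-of-constants formula and (\ref{eq:pseudo}) give the second bound.
\end{proof}

The Newtonian trajectory is therefore accurate for $t\ll\epsilon^{-3/2}$. By (\ref{eq:rel}), its orbit in the phase plane is accurate for $t\ll\epsilon^{-2}$.

\subsection{Repulsion. Ejection velocity and its limits.}
\begin{proposition}\label{prop:eject}
Let $\sigma=-1$ and $y_0>0$, and put $v_\infty(y_0):=2(V(y_0)/\tilde m)^{1/2}$. For small $\epsilon$ and $C\epsilon^{-1}\log(1/\epsilon)\le t\le c\epsilon^{-2}$,
\[
y\ge c\epsilon t\,,\qquad v_2-v_1=\epsilon\left[v_\infty(y_0)+O(\epsilon^2t)\right].
\]
\end{proposition}

\begin{proof}
The force is positive for $y>0$. By (\ref{eq:track}), at $T=1$ we have $y\ge y_0/2$ and $v\ge2c_1$ for some $c_1>0$. While $y$ stays positive, (\ref{eq:defect}) gives $v\ge2c_1-C\epsilon(1+T)\ge c_1$, provided $c$ and $\epsilon$ are small. It then gives
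\[
y\ge y_0/2+c_1(T-1)-C\epsilon(1+T)\,.
\]
So $y$ remains positive and grows linearly. Hence $V(y)\le\epsilon$ for $T\ge C\log(1/\epsilon)$, and (\ref{eq:rel}) yields $v=v_\infty(y_0)+O(\epsilon T)$. Finally, $v_2-v_1=\epsilon v+O(\epsilon^2)$.
\end{proof}

The ejection velocity of \cite{BMA} is the limit $v_\infty(0)$. At $y=0$ put $u=(m_1+m_2)x$, so that
\[
a-1=\frac{2(r^2\cosh^2u+\sinh^2ru)}{1-r^2}\,,\qquad a+1=\frac{2(\cosh^2ru+r^2\sinh^2u)}{1-r^2}\,.
\]
Then (\ref{eq:V}) gives
\begin{equation}
V(0)=\tfrac{32}9m_1^2m_2^2(m_2-m_1)I(r)\,,\qquad v_\infty(0)=\tfrac83\left[m_1m_2(m_2^2-m_1^2)I(r)\right]^{1/2},
\label{eq:eject}
\end{equation}
where
\[
I(r):=\int\frac{(\cosh^2u+\sinh^2ru)\,du}{(\cosh^2u+r^{-2}\sinh^2ru)^{3/2}(\cosh^2ru+r^2\sinh^2u)^{3/2}}\,.
\]
The integrand is at most $\sech u$. Therefore $I$ extends continuously to $0\le r\le1$, with
\[
I(1)=\int\sech^22u\,du=1\,,\qquad I(0)=\int\frac{\cosh^2u\,du}{(u^2+\cosh^2u)^{3/2}}\,.
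\]
This settles both limits of the ejection velocity left open in \cite{BMA}:
\[
v_\infty(0)\sim\tfrac83(m_1m_2^3)^{1/2}\ \text{ as }\frac{m_1}{m_2}\to0\,,\qquad
v_\infty(0)\sim\tfrac83\left[2I(0)m_2^3(m_2-m_1)\right]^{1/2}\ \text{ as }\frac{m_1}{m_2}\to1\,.
\]
Here, as there, the limit $\epsilon\to0$ is taken first.

\section{Three Particles in Resonance}
\label{sec:three}
Proposition 1 of \cite{BMA} places no arithmetic condition on the amplitudes. We now show that one is needed. Radiationless energy exchange has been reported for collisions of three solitons \cite{FKM,DKK}. In a resonant bound state such an exchange accumulates, and it reaches the square root of the size of the perturbation.

\begin{proposition}\label{prop:resonant}
Take the quintic perturbation with $N=3$, $m_1<m_2<m_3$ and $m_1^2+m_3^2=2m_2^2$. Then $U$ and the forces in (\ref{eq:limit}) depend on the phases. There are data $\psi_0=Q_{z^0}$, an index $k$, and numbers $T_0>0$ and $\mu_*\ne0$, all independent of $\epsilon$, such that
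\[
\Im\lambda_k(T_0/\epsilon)=m_k+\epsilon\mu_*+O(\epsilon^2)\,.
\]
\end{proposition}

The hypothesis includes the ratio $1:3:5$ of the standard third-order soliton \cite{SY}.

\begin{proof}
The amplitudes are admissible, because every $n\cdot\omega$ is an integer multiple of $\omega_2-\omega_1$. The vector $n=(1,-2,1)$ is resonant. By (\ref{eq:current}), $U_n=-\frac\sigma3\int(j^2)_n\,dx$, where $(j^2)_n$ is the Fourier coefficient in the phases. We evaluate it for $(x_1,x_2,x_3)=(-L,0,L)$ as $L\to\infty$. As before, $\zeta_k=2m_k(x-x_k)$.

As in \S\ref{sec:exact}, $Q$ is a smooth function of the three points $e^{\zeta_k+i\theta_k}$ of the sphere. So is $j$, because $\partial_x$ acts on these points by smooth vector fields. Near either pole, $s_k:=e^{i\theta_k}\sech\zeta_k$ is a coordinate. Taylor's theorem therefore gives
\[
|(j^2)_n|\le C|s_1||s_2|^2|s_3|\le Ce^{-2(m_1+m_3)L}e^{2(m_3-m_1)x}\sech^2(2m_2x)\,.
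\]
The last function is integrable, since $m_3-m_1<2m_2$. By dominated convergence it suffices to find, at fixed $x$, the term of $j^2$ that is bilinear in $s_1$ and $s_3$.

At $s_1=s_3=0$ the field is one soliton at rest, of modulus $2m_2\sech\xi$ with $\xi=2m_2x+{\rm const}$. There $j=0$. The required term is thus $2j_1j_3$, where $j_k$ is the part of $j$ that is real-linear in $s_k$. To find $j_1$, set $s_3=0$ and perform the third transformation first. Its matrix is then constant and diagonal, with a real ratio of entries. It merely shifts $\zeta_1,\zeta_2$ by constants and $\theta_1,\theta_2$ by multiples of $\pi$. So (\ref{eq:j}) applies, with $1/a$ asymptotic to a constant multiple of $e^{-\zeta_1}\sech\xi$. The same argument works for $j_3$. With $\kappa_1:=-m_1/m_2$ and $\kappa_3:=m_3/m_2$ we get
\[
j_k=c_ke^{-2m_kL}\sin(\theta_k-\theta_2)\,\partial_\xi(e^{\kappa_k\xi}\sech\xi)\,,\qquad c_k\ne0\,,\quad k=1,3\,.
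\]
Put $\kappa:=\kappa_1+\kappa_3$. It follows that $e^{2(m_1+m_3)L}U_n$ tends to a nonzero multiple of
\[
\int e^{\kappa\xi}\sech^2\xi\,(\kappa_1-\tanh\xi)(\kappa_3-\tanh\xi)\,d\xi\,.
\]
The resonance condition says that $\kappa_1\kappa_3=\kappa^2/2-1$. The integrand is therefore
\[
\tfrac\kappa2\,\partial_\xi(e^{\kappa\xi}\sech^2\xi)-e^{\kappa\xi}\sech^4\xi\,,
\]
and the integral is strictly negative.

Thus $U_n\neq0$ for large $L$. Since it tends to zero with $1/L$, its gradient in $\vec x$ does not vanish identically either. Now choose $z^0$ and $k$ with $\partial_{\theta_k}U\ne0$ at $z^0$. The solution of (\ref{eq:limit}) has $\mu_*:=\bar\mu_k(T_0)\ne0$ for small $T_0$, and Proposition~\ref{prop:main}(iii) finishes the proof.
\end{proof}

\section{Discussion}
For almost all amplitudes, the particle picture of overlapping solitons is now a theorem about (\ref{eq:nls}). The multisoliton shape, the amplitudes and the Newtonian energy are controlled up to times $c\epsilon^{-2}$, a factor $\epsilon^{-1}$ beyond the range of the formal expansion. Individual trajectories are followed for less time: to a small multiple of $\epsilon^{-1}\log(1/\epsilon)$ for general $N$, and for $t\ll\epsilon^{-3/2}$ for a bound pair. At a resonance, the phases enter (\ref{eq:limit}) as additional particles with negative masses $-1/(4m_k)$, and Proposition~\ref{prop:resonant} shows that they cannot be dropped.

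Several questions remain open. Our constants are not uniform as two amplitudes merge. We do not claim that $\epsilon^{-2}$ is the lifetime of a bound pair; a heuristic balance with the emitted radiation suggests $\epsilon^{-4}$ for generic amplitudes. In the repulsive case we follow the solitons until they are a distance of order $\epsilon^{-1}$ apart. We have not proved the expectation of \cite{BMA} that the approximation then holds for all time.

\vspace{0.3in}
\noindent{\Large\bf Appendix: Positivity of a Jacobian}
\vspace{0.1in}

\noindent
We show that the functions (\ref{eq:param}) satisfy $\Sigma_\ell H_\tau-\Sigma_\tau H_\ell>0$ for $\ell>0$, $\tau\ge0$ and $0<r<1$. Write $S_1,C_1$ for $\sinh\ell,\cosh\ell$, and $S_r,C_r$ for $\sinh r\ell,\cosh r\ell$. Then
\[
\partial_\ell p_1=\frac{S_1C_1}{p_1}\,,\qquad\partial_\ell p_2=\frac{S_rC_r}{rp_2}\,,\qquad\partial_\tau p_1=\frac1{2p_1}\,,\qquad\partial_\tau p_2=\frac{r^2}{2p_2}\,,
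\]
and so
\[
2p_1p_2(\Sigma_\ell H_\tau-\Sigma_\tau H_\ell)=(p_2+r^2p_1)\left(\frac{p_1}{S_1^2}+\frac{p_2}{S_r^2}\right)+\left(\frac{C_r}{rS_r}-\frac{C_1}{S_1}\right)\left(r^2S_1C_1-\frac{S_rC_r}r\right).
\]
The right side increases with $\tau$, so it is enough to take $\tau=0$. Then $p_1=S_1$ and $p_2=p:=S_r/r$, and the right side becomes
\[
(1+C_1C_r)\left(\frac{S_1}p+\frac p{S_1}\right)-p^2-r^2S_1^2\,.
\]
Because $C_1>S_1$, this exceeds
\[
\frac{C_rS_1^2}p+C_rp-p^2-r^2S_1^2=(C_r-S_r)\left(p+\frac{rS_1^2}p\right)+\frac{1-r}p\left(C_rS_1^2-p^3\right).
\]
The first term is positive. For the second, let $k(u):=\sinh^3u/(u^3\cosh u)$. This function increases for $u>0$, since
\[
u\sinh u\cosh u\,\frac{k'(u)}{k(u)}=u(2+\cosh2u)-\tfrac32\sinh2u=\sum_{n\ge2}\frac{(n-1)(2u)^{2n+1}}{(2n+1)!}>0\,.
\]
Hence $p^3/C_r=\ell^3k(r\ell)<\ell^3k(\ell)=S_1^3/C_1<S_1^2$, and the second term is positive too.

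\end{document}
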